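\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{mathrsfs}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\uH}{\underline{\Hcal}}
\newcommand{\ul}{\underline}
\newcommand{\Twin}{(\Scal,\Tcal),(\Ucal,\Vcal)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Hearts of twin cotorsion pairs via factorizations]{Hearts of twin cotorsion pairs via factorization of morphisms}
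\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka proved that the heart of a twin cotorsion pair $\Twin$ on a triangulated category is semi-abelian, and that it is integral if $\Ucal\subseteq\Scal\ast\Tcal$ or $\Tcal\subseteq\Ucal\ast\Vcal$. We give a short proof of both statements. It rests on the observation that the standard factorization attached to $(\Scal,\Tcal)$, applied to any morphism from $\C^-$ to $\C^+$, passes through the heart. This produces cokernels in one step, with no reflection functors. It also gives a lifting lemma from which semi-abelianness and integrality on both sides follow.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $\C$ be an arbitrary triangulated category, and write $\C(X,Y)$ for its groups of morphisms and $\Ext^1(X,Y)=\C(X,Y[1])$. Subcategories are full, additive and closed under isomorphisms, and \emph{triangle} always means distinguished triangle. In a triangle $X\xrightarrow{f}Y\to C\to X[1]$, we call $C$ the \emph{cone} and $C[-1]$ the \emph{cocone} of $f$. Given subcategories $\Mcal$ and $\Ncal$, an object $X$ lies in $\Mcal\ast\Ncal$ when there is a triangle $M\to X\to N\to M[1]$ with $M\in\Mcal$ and $N\in\Ncal$. By the octahedral axiom, the operation $\ast$ is associative \cite[1.3.10]{BBD}.

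In \cite{N1}, Nakaoka attached an abelian category to each cotorsion pair on $\C$. Hearts of $t$-structures \cite{BBD} and quotients by cluster tilting subcategories \cite{KZ} both arise in this way. In order to cover also the quotients which Buan and Marsh \cite{BM} obtained from rigid objects, he introduced in \cite{N2} the heart $\uH$ of a twin cotorsion pair $\Twin$. This category need not be abelian, and its properties are expressed in the following terms (see \cite{R}).

An additive category with all kernels and cokernels is called \emph{preabelian}. Consider squares
\begin{equation}\label{Square}
\vcenter{\xymatrix{
A\ar[r]^{\alpha}\ar[d]_{\beta}&B\ar[d]^{\gamma}\\
C\ar[r]_{\delta}&D
}}
\end{equation}
in such a category. The category is \emph{left semi-abelian} if $\alpha$ is an epimorphism whenever \eqref{Square} is a pullback and $\delta$ is a cokernel. It is \emph{left integral} if $\alpha$ is an epimorphism whenever \eqref{Square} is a pullback and $\delta$ is an epimorphism. The \emph{right} versions are the dual conditions, and \emph{semi-abelian} or \emph{integral} means that both versions hold. The main results of \cite{N2}, Theorems 5.4 and 6.3 there, are these.
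\begin{enumerate}
\item $\uH$ is always semi-abelian.
\item $\uH$ is integral if $\Ucal\subseteq\Scal\ast\Tcal$ or $\Tcal\subseteq\Ucal\ast\Vcal$.
\end{enumerate}

The proof in \cite{N2} begins by constructing reflection and coreflection functors. A cokernel is then built in two stages, as an auxiliary cone followed by its reflection. Criteria for epimorphisms and three further lemmas lead to (1). A separate argument gives one side of (2), and the other side is supplied by a theorem of Rump \cite{R}. The theory was carried over to exact categories by Liu \cite{L}, and to extriangulated categories by Liu and Nakaoka \cite{LN} and by Hassoun and Shah \cite{HS}. The two-stage cokernel is retained in \cite{LN}, and the appeal to Rump's theorem in \cite{HS}. Starting from the cokernels of \cite{LN}, Liu, Yang and Zhou \cite{LYZ} showed that the heart is even quasi-abelian, and Liu and Zhou \cite{LZ} characterized the integral hearts.

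In this article we prove (1) and (2) by a shorter route, which uses none of the results just mentioned. There is a single construction, the factorization in Proposition \ref{PropFactor}. One application of it gives cokernels. A second gives Lemma \ref{LemLift}, which yields (1) and both sides of (2). The adjoint functors, the two-stage cokernel and Rump's theorem are no longer needed.

Several ingredients have earlier sources. Factoring morphisms by means of a cotorsion pair is familiar from the construction of model structures \cite{H,NP}; for $t$-structures see \cite{FL,LV}. Nakaoka's reflection \cite[Definition 3.3]{N2} is this factorization for one particular morphism. The two lemmas of Section \ref{SecDef} are variants of \cite[Lemma 2.12 and Corollary 4.6]{N2}, and the object $Q$ in Lemma \ref{LemLift} is taken from the proof of \cite[Theorem 6.3]{N2}. The saving comes from applying the factorization to arbitrary morphisms from $\C^-$ to $\C^+$, and from stating the lifting lemma so that it covers all three conclusions.

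\section{Definitions and first properties}\label{SecDef}

\begin{dfn}
A \emph{cotorsion pair} $(\Ucal,\Vcal)$ consists of two subcategories of $\C$, closed under direct summands, such that $\Ext^1(\Ucal,\Vcal)=0$ and $\C=\Ucal\ast\Vcal[1]$. Two cotorsion pairs $\Twin$ form a \emph{twin cotorsion pair} when $\Ext^1(\Scal,\Vcal)=0$.
\end{dfn}

If $\Ext^1(X,\Vcal)=0$, then the second morphism of a triangle $U\to X\to V[1]\to U[1]$ with $U\in\Ucal$, $V\in\Vcal$ vanishes, so $X$ is a summand of $U$ and lies in $\Ucal$. Likewise $\Ext^1(\Ucal,X)=0$ forces $X\in\Vcal$. Consequently both halves of a cotorsion pair are closed under extensions, and a twin cotorsion pair has $\Scal\subseteq\Ucal$ and $\Vcal\subseteq\Tcal$. From now on one twin cotorsion pair is fixed.

\begin{dfn}[\cite{N2}]
Put
\[ \Wcal=\Tcal\cap\Ucal,\quad \C^-=\Scal[-1]\ast\Wcal,\quad \C^+=\Wcal\ast\Vcal[1],\quad \Hcal=\C^-\cap\C^+. \]
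We write $\ul{f}$ for the class of a morphism $f$ of $\C$ modulo the morphisms that factor through an object of $\Wcal$. The \emph{heart} $\uH$ is the additive category with the same objects as $\Hcal$ and with these classes as morphisms.
\end{dfn}

Note that $\Scal[-1]\subseteq\C^-$ and $\Vcal[1]\subseteq\C^+$.

\begin{rem}\label{RemDual}
On $\C^{\mathrm{op}}$, the pairs $(\Vcal,\Ucal),(\Tcal,\Scal)$ form a twin cotorsion pair with heart $\uH^{\mathrm{op}}$. Thus a statement is dualized by reversing arrows, shifts and $\ast$, and exchanging $\Scal\leftrightarrow\Vcal$, $\Tcal\leftrightarrow\Ucal$ and $\C^-\leftrightarrow\C^+$.
\end{rem}

\begin{lem}\label{LemClosed}
We have $\C^-\ast\Ucal\subseteq\C^-$, and dually $\Tcal\ast\C^+\subseteq\C^+$.
\end{lem}
\begin{proof}
For $U\in\Ucal$, choose a triangle $S[-1]\to U\to T\to S$ with $S\in\Scal$, $T\in\Tcal$. Then $T\in\Ucal\ast\Scal\subseteq\Ucal$, so $T\in\Wcal$. Hence $\Ucal\subseteq\Scal[-1]\ast\Wcal$, and
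\[ \C^-\ast\Ucal=\Scal[-1]\ast\Wcal\ast\Ucal\subseteq\Scal[-1]\ast\Ucal\subseteq\Scal[-1]\ast\Scal[-1]\ast\Wcal=\C^-.\qedhere \]
\end{proof}

Since $\C(\Scal[-1],\Wcal)=0$ and $\C(\Wcal,\Vcal[1])=0$, we have
\begin{equation}\label{Zero}
\ul{f}=0\iff f=0,\qquad\text{if $f$ starts in $\Scal[-1]$ or ends in $\Vcal[1]$.}
\end{equation}
For each $Y\in\C^+$, choose a triangle $W_Y\to Y\xrightarrow{v_Y}V_Y[1]\to W_Y[1]$ with $W_Y\in\Wcal$, $V_Y\in\Vcal$. A morphism killed by $v_Y$ factors through $W_Y$. Together with \eqref{Zero}, this gives
\begin{equation}\label{Test}
\ul{y}=0\iff v_Yy=0,\qquad\text{if $y$ ends in $Y\in\C^+$.}
\end{equation}

\begin{lem}\label{LemCancel}
Let $X\xrightarrow{a}Z\xrightarrow{b}Y$ be morphisms of $\C$ with $\ul{ba}=0$.
\begin{enumerate}
\item If $Y\in\C^+$ and the cone of $a$ lies in $\Ucal$, then $\ul{b}=0$.
\item If $X\in\C^-$ and the cocone of $b$ lies in $\Tcal$, then $\ul{a}=0$.
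\end{enumerate}
\end{lem}
\begin{proof}
In (1) we have $v_Yba=0$ by \eqref{Test}, so $v_Yb$ factors through the cone of $a$. As $\Ext^1(\Ucal,\Vcal)=0$, we get $v_Yb=0$, that is, $\ul{b}=0$. Part (2) is dual.
\end{proof}

\section{Factorizations}

\begin{prop}\label{PropFactor}
Let $X\in\C^-$ and $Y\in\C^+$. Every $h\in\C(X,Y)$ is a composite $X\xrightarrow{e}Z\xrightarrow{m}Y$, where $Z\in\Hcal$ and there are triangles
\[ S[-1]\xrightarrow{p}X\xrightarrow{e}Z\to S,\qquad T\to Z\xrightarrow{m}Y\to T[1]\qquad(S\in\Scal,\ T\in\Tcal). \]
\end{prop}
\begin{proof}
Choose a triangle $N\xrightarrow{n}X\xrightarrow{h}Y\to N[1]$, and then a triangle $S[-1]\xrightarrow{s}N\to T\to S$ with $S\in\Scal$, $T\in\Tcal$. The octahedral axiom for $p=ns$ provides the two required triangles, with $me=h$.
\[
\xymatrix@R=16pt{
S[-1]\ar[r]^-{s}\ar@{=}[d]&N\ar[r]\ar[d]_{n}&T\ar[r]\ar[d]&S\ar@{=}[d]\\
S[-1]\ar[r]^-{p}&X\ar[r]^{e}\ar[d]_{h}&Z\ar[r]\ar[d]^{m}&S\\
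&Y\ar@{=}[r]&Y&
}
\]
They show that $Z$ lies in $\C^-\ast\Scal$ and in $\Tcal\ast\C^+$. Hence $Z\in\Hcal$ by Lemma \ref{LemClosed}.
\end{proof}

Since $\Scal\subseteq\Ucal$, Lemma \ref{LemCancel} allows us to cancel $e$ from morphisms into $\C^+$, and $m$ from morphisms out of $\C^-$, modulo $\Wcal$.

\section{$\uH$ has kernels and cokernels}

\begin{dfn}\label{DefCok}
Given $f\in\Hcal(A,B)$, we construct $e\in\Hcal(B,Z)$ as follows. Choose triangles
\[ A\xrightarrow{f}B\xrightarrow{g}C\to A[1],\qquad U\to C\xrightarrow{v}V[1]\to U[1]\qquad(U\in\Ucal,\ V\in\Vcal), \]
and apply Proposition \ref{PropFactor} to $vg\colon B\to V[1]$. This gives a commutative square
\[
\xymatrix@R=18pt{
B\ar[r]^{g}\ar[d]_{e}&C\ar[d]^{v}\\
Z\ar[r]_-{m}&V[1]
}
\]
and a triangle $S[-1]\xrightarrow{p}B\xrightarrow{e}Z\to S$, where $Z\in\Hcal$, $S\in\Scal$, and the cocone of $m$ lies in $\Tcal$.
\end{dfn}

\begin{prop}\label{PropCok}
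The morphism $\ul{e}$ is a cokernel of $\ul{f}$ in $\uH$.
\end{prop}
\begin{proof}
We have $mef=vgf=0$, so $\ul{ef}=0$ by Lemma \ref{LemCancel}(2). By Lemma \ref{LemCancel}(1), $\ul{e}$ is an epimorphism in $\uH$.

It remains to factor through $e$ any $y\in\Hcal(B,Y)$ with $\ul{yf}=0$. By \eqref{Test} we have $v_Yyf=0$, so $v_Yy=y'g$ for some $y'\colon C\to V_Y[1]$. Since $\C(U,V_Y[1])=0$, we can write $y'=y''v$. Then
\[ v_Yyp=y''vgp=y''mep=0. \]
By \eqref{Test} and \eqref{Zero} this means $yp=0$, so $y$ factors through $e$.
\end{proof}

Kernels exist by duality, and we obtain the following.

\begin{cor}\label{CorPreabel}
The heart $\uH$ is preabelian.
\end{cor}

\section{$\uH$ is semi-abelian}

\begin{lem}\label{LemLift}
Let $f\in\Hcal(A,B)$ and $x\in\Hcal(X,B)$, and let $A\xrightarrow{f}B\xrightarrow{g}C\to A[1]$ be a triangle. If $gx$ factors through an object of $\Scal\ast\Tcal$, then $\uH$ contains a commutative square
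\[
\xymatrix@R=18pt{
Z\ar[r]^{\pi}\ar[d]_{\xi}&X\ar[d]^{\ul{x}}\\
A\ar[r]_{\ul{f}}&B
}
\]
in which $\pi$ is an epimorphism.
\end{lem}
\begin{proof}
Suppose $gx$ factors through $N$, where $S\to N\to T\to S[1]$ is a triangle with $S\in\Scal$, $T\in\Tcal$. As $X\in\C^-$, there is a morphism $p\colon P\to X$ with $P\in\Scal[-1]$ and with cone in $\Wcal$. Since $\C(P,T)=0$, the composite $P\to X\to N$ lifts to some $s\colon P\to S$. Thus $gxp$ factors through $s$. Choose a triangle
\[ S[-1]\to Q\xrightarrow{q}P\xrightarrow{s}S. \]
Then $Q\in\Scal[-1]\ast\Scal[-1]=\Scal[-1]\subseteq\C^-$. Moreover $gxpq=0$, so $xpq=fr$ for some $r\colon Q\to A$.

Apply Proposition \ref{PropFactor} to $\binom{pq}{r}\colon Q\to X\oplus A$. We obtain $Z\in\Hcal$, a morphism $e\colon Q\to Z$ with cone in $\Scal$, and $m_1\colon Z\to X$, $m_2\colon Z\to A$ such that
\[ m_1e=pq,\qquad m_2e=r. \]
Put $\pi=\ul{m_1}$ and $\xi=\ul{m_2}$. Since $(xm_1-fm_2)e=0$, the square commutes by Lemma \ref{LemCancel}(1).

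If $y\in\Hcal(X,Y)$ satisfies $\ul{y}\,\pi=0$, then $\ul{ypq}=\ul{ym_1e}=0$. The cones of $q$ and $p$ lie in $\Ucal$, so two applications of Lemma \ref{LemCancel}(1) give $\ul{y}=0$. Hence $\pi$ is an epimorphism.
\end{proof}

\begin{thm}\label{ThmSemiAbel}
The heart of every twin cotorsion pair on $\C$ is semi-abelian.
\end{thm}
\begin{proof}
Let \eqref{Square} be a pullback in $\uH$ in which $\delta$ is a cokernel. Cokernels are unique up to isomorphism, so by Proposition \ref{PropCok} we may take $\delta=\ul{e}$, where the cone of $e$ lies in $\Scal\subseteq\Scal\ast\Tcal$. Lemma \ref{LemLift} then applies to $e$ and any representative of $\gamma$. It gives $\gamma\pi=\delta\xi$ with $\pi$ an epimorphism. By the pullback property $\pi$ factors through $\alpha$, so $\alpha$ is an epimorphism. Thus $\uH$ is left semi-abelian, and by duality it is right semi-abelian.
\end{proof}

\begin{rem}
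Although we do not need it, the same method shows that Proposition \ref{PropFactor} writes each morphism of $\uH$ as a cokernel followed by a monomorphism. This is the form in which Rump \cite{R} defines left semi-abelian categories.

Indeed, let $X,Y\in\Hcal$ in that proposition. Then $\ul{m}$ is a monomorphism and $\ul{e}$ is an epimorphism, by Lemma \ref{LemCancel}. Factor $p\colon S[-1]\to X$ in turn as $p=m'e'$. For a morphism $y$ of $\Hcal$ starting at $X$, Lemma \ref{LemCancel}(1) and \eqref{Zero} give
\[ \ul{ym'}=0\iff yp=0\iff y\text{ factors through }e. \]
So $\ul{e}=\cok\ul{m'}$, and the only property of $e$ used here is that its cone lies in $\Scal$.

For a single cotorsion pair, meaning $\Tcal=\Vcal$, the dual argument shows that $\ul{m}$ is a kernel. A monic cokernel and an epic kernel are invertible, so every monomorphism of $\uH$ is then a kernel and every epimorphism is a cokernel. This recovers the theorem of \cite{N1} that the heart of a cotorsion pair is abelian.
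\end{rem}

\section{The case where $\uH$ is integral}

Under the additional hypothesis, Lemma \ref{LemLift} lets us chase diagrams up to epimorphisms, as one does in an abelian category \cite[VIII.4]{M}.

\begin{lem}\label{LemChase}
Assume $\Ucal\subseteq\Scal\ast\Tcal$. If $\varphi\in\uH(A,B)$ and $\chi\in\uH(X,B)$ satisfy $(\cok\varphi)\chi=0$, then $\chi\pi=\varphi\xi$ for some epimorphism $\pi$ and some morphism $\xi$ of $\uH$.
\end{lem}
\begin{proof}
Write $\varphi=\ul{f}$ and $\chi=\ul{x}$, and use the notation of Definition \ref{DefCok}. By Proposition \ref{PropCok} we have $\ul{ex}=0$, so $vgx=mex=0$ by \eqref{Zero}. Hence $gx$ factors through $U\in\Ucal\subseteq\Scal\ast\Tcal$, and Lemma \ref{LemLift} applies.
\end{proof}

\begin{thm}\label{ThmIntegral}
If $\Ucal\subseteq\Scal\ast\Tcal$ or $\Tcal\subseteq\Ucal\ast\Vcal$, then the heart $\uH$ is integral.
\end{thm}
\begin{proof}
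The two hypotheses are dual to each other (Remark \ref{RemDual}) and the conclusion is self-dual. So we may assume $\Ucal\subseteq\Scal\ast\Tcal$.

Let \eqref{Square} be a pullback in which $\delta$ is an epimorphism. Since $\cok\delta=0$, Lemma \ref{LemChase} gives $\gamma\pi=\delta\xi$ with $\pi$ an epimorphism. Then $\pi$ factors through $\alpha$, so $\alpha$ is an epimorphism. Thus $\uH$ is left integral.

Now let \eqref{Square} be a pushout in which $\alpha$ is a monomorphism, and suppose $\delta\chi=0$. The morphism $(\gamma\ \ \delta)\colon B\oplus C\to D$ is a cokernel of $\binom{-\alpha}{\beta}$, and it kills $\binom{0}{\chi}$. Lemma \ref{LemChase} gives an epimorphism $\pi$ and a morphism $\xi$ with
\[ \alpha\xi=0,\qquad \beta\xi=\chi\pi. \]
The first equation forces $\xi=0$, and the second then forces $\chi=0$. Hence $\delta$ is a monomorphism, and $\uH$ is right integral.
\end{proof}

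\end{document}
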